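\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}

\title[Failure of global existence in two dimensions]
{On the failure of small data global existence for some 2-D quasi-linear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which equations $g^{\alpha\beta}(\phi)\pa_\alpha\pa_\beta\phi=0$ in two space dimensions have small global solutions for all small data in $C_0^\infty$. A sufficient condition recently found by Yu turns out to be necessary. When it fails, the solutions issuing from an open dense set of data break down or grow to a fixed size, however small the data are. For the model equation $\pa_t^2\phi=(1-\phi)\Delta\phi$, we show that every nontrivial small solution breaks down in finite time.
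\end{abstract}

\maketitle\tableofcontents

\section{Introduction}

We are concerned with the quasilinear wave equation
\begin{equation}\label{ea1}
 \pa_t^2\phi-\Delta\phi+h^{\alpha\beta}(\phi)\pa_\alpha\pa_\beta\phi=0
 \quad\mbox{in }(0,T)\times\R^2
\end{equation}
for a real-valued function $\phi$, with smooth, compactly supported data
\begin{equation}\label{ea2}
 \phi(0,\cdot)=f,\qquad \pa_t\phi(0,\cdot)=g.
\end{equation}
The coefficients $h^{\alpha\beta}=h^{\beta\alpha}$ are smooth on an open interval $I\ni0$ and vanish at $0$. We normalize the equation so that $h^{00}=0$. The main example is
\begin{equation}\label{ea3}
 \pa_t^2\phi-\Delta\phi+h(\phi)\Delta\phi=0.
\end{equation}
Our goal is a necessary and sufficient condition for small data to give small global solutions.

In three space dimensions no condition is needed. Global existence for \eqref{ea3} is due to Lindblad \cite{L1} in the radial case and to Alinhac \cite{A2} in general, and Lindblad \cite{L2} extended it to \eqref{ea1}. Radial solutions of low regularity were studied by Zhou-Lei \cite{ZL}, Hidano-Wang-Yokoyama \cite{HWY} and Wang \cite{W}. The last two papers allow a quadratic term $F(\pa\phi)$ and obtain almost global existence, which cannot be improved in general by John \cite{J}.

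In two dimensions the decay is slower. For data of size $\eps$, the lifespan is at least $c\eps^{-2}$, and at least $\exp(c\eps^{-2})$ if $h^{\alpha\beta}=O(\phi^2)$; see \cite{LZ}, \cite{Z}. Small data blow-up is known for equations whose coefficients depend on $\pa\phi$ \cite{A1}, \cite{DWY}, and for certain equations with semilinear terms \cite{LWY}. These results do not apply to \eqref{ea1}. Yu \cite{Y} recently proved global existence for \eqref{ea1} when the nonlinearity is cubic and satisfies a sign condition. He conjectured blow-up or instability when the sign condition fails, and he listed the case of a quadratic nonlinearity as open. We settle both questions.

\bigskip

To state the results, we put $\hat\omega=(1,-\omega)$ for $\omega\in S^1$ and write
\[
 \mu(\phi,\omega)=h^{\alpha\beta}(\phi)\hat\omega_\alpha\hat\omega_\beta
 =\kappa_1(\omega)\phi+\kappa_2(\omega)\phi^2+O(|\phi|^3).
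\]
Since $h^{00}=0$, we have $\kappa_1\equiv0$ if and only if $h^{\alpha\beta}=O(\phi^2)$ for all $\alpha,\beta$. We denote by $\mathcal D$ the Fr\'echet space of smooth pairs $(f,g)$ supported in the closed unit disc. A solution always means a $C^\infty$ solution with values in $I$.

\begin{theorem}\label{ta1}
The following statements are equivalent.

{\rm (i)} For every $(f,g)\in\mathcal D$, the equation \eqref{ea1} with data $(\eps f,\eps g)$ has a global solution $\phi_\eps$ for all small $\eps>0$, and $\|\phi_\eps\|_{L^\infty}\to0$ as $\eps\to0$.

{\rm (ii)} $\kappa_1\equiv0$ and $\kappa_2\le0$ on $S^1$.
\end{theorem}

For \eqref{ea3}, condition (ii) reads $h'(0)=0$, $h''(0)\le0$. That (ii) implies (i) is Theorem 1.1 of \cite{Y}, which gives a global solution with $|\phi_\eps|\le C\eps(1+t)^{-1/2+C\eps^2}$. The converse is new, and we prove it in a stronger form.

Suppose that (ii) fails. Let $k=1$ if $\kappa_1\not\equiv0$, and $k=2$ otherwise. Replacing $\phi$ by $-\phi$ if necessary, we find $\omega_0$ with
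\begin{equation}\label{ea4}
 \kappa_k(\omega_0)>0.
\end{equation}
Let $\phi_*\in I$ be any positive number such that
\begin{equation}\label{ea5}
 \mu(\phi,\omega_0)>0\quad\mbox{and}\quad(\delta^{ab}-h^{ab}(\phi))\mbox{ is positive definite for }0<\phi\le\phi_*.
\end{equation}
Every small $\phi_*>0$ has this property.

\begin{theorem}\label{ta2}
Assume \eqref{ea4} and \eqref{ea5}. There is an open dense set $\mathcal O\subset\mathcal D$ such that, for $(f,g)\in\mathcal O$, the problem \eqref{ea1}, \eqref{ea2} has no solution on $[0,\infty)\times\R^2$ with $\phi\le\phi_*$.

If $k=2$, there are also $(f,g)\in\mathcal D$ and $C>0$ such that, for every small $\eps>0$, the data $(\eps f,\eps g)$ admit no solution with $\phi\le\phi_*$ on $[0,\exp(C\eps^{-2})]\times\R^2$.
\end{theorem}

The time $\exp(C\eps^{-2})$ matches the lower bound quoted above. No symmetry is imposed, and $\kappa_k$ may change sign. Note also that $\phi_*$ need not be small. If $0<h(\phi)<1$ for all $\phi>0$ in \eqref{ea3}, then every $\phi_*$ is allowed. Under \eqref{ea4}, Baire's theorem then shows that generic data admit no bounded global solution.

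Theorem \ref{ta2} does not decide whether a singularity forms after the solution has become large. For the model quadratic equation we can prove breakdown itself, and for all small data.

\begin{theorem}\label{ta3}
Let $h(\phi)=\phi$ in \eqref{ea3}, and let $(f,g)\in\mathcal D$ be nonzero.

{\rm (i)} If $\int g\,dx\ge0$, there is no solution on $[0,\infty)\times\R^2$. Consequently, whatever the sign of $\int g\,dx$, there is no solution on $\R\times\R^2$.

{\rm (ii)} For all small $\eps>0$, there is no solution on $[0,\infty)\times\R^2$ with data $(\eps f,\eps g)$.

{\rm (iii)} If $\int g\,dx>0$ and $\eps$ is small, there is no solution with these data on $[0,C\eps^{-2}|\log\eps|^4]\times\R^2$.
\end{theorem}

The bound in (iii) is sharp up to the logarithmic factor, which we do not claim to be optimal.

\bigskip

The mechanism is an expansion rather than a shock. Let $y$ be the distance behind the wave front, and write $\phi\approx\eps r^{-1/2}V(s,y,\omega)$, where $s\approx2\eps\sqrt r$ if $k=1$ and $s\approx\eps^2\log r$ if $k=2$. H\"ormander's asymptotic equation \cite{H} is
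\begin{equation}\label{ea6}
 2V_{sy}+\kappa_kV^kV_{yy}=0.
\end{equation}
We use its Lagrangian form, as in \cite{DP}, \cite{Y}. Where $\kappa_kV^k>0$, waves lag behind the light cone, and a layer in which $V$ increases is stretched without losing its slope. If $k=2$, the width of the layer becomes infinite at a finite value of $s$, as observed in \cite{Y}. If $k=1$, the equation \eqref{ea6} is globally solvable and the width grows exponentially in $s$. This growth is harmless in three dimensions, where $s\approx\eps\log r$. In two dimensions it overcomes the decay.

The difficulty is to follow the true solution until $\phi$ is of order one, since energy estimates in $t$ lose large powers of the width. Our main observation is that the lag makes the cones $y=\mbox{const}$ spacelike. We therefore evolve in $t$ only near the front, and behind it we take $y$ as the time variable. In this second problem the amplification factor is bounded independently of $\eps$.

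Theorem \ref{ta3} is proved by a different argument, which combines Hardy's inequality with self-similar test functions of the type used for semilinear equations in \cite{ZH}, \cite{ISW}. We mention that loss of hyperbolicity for other classes of data has been studied by Sugiyama \cite{Su} in one dimension and by Speck \cite{Sp} in three.

In Section 2 we construct approximate solutions and reduce Theorem \ref{ta2} to one proposition. It is proved in Sections 3 and 4, which treat the regions near and behind the front. Section 5 completes the proofs of Theorems \ref{ta1} and \ref{ta2}. Section 6, which is independent of the others, contains the proof of Theorem \ref{ta3}.

Repeated indices are summed. Greek indices run over $0,1,2$ and Latin indices over $1,2$. We write $\pa=(\pa_t,\nabla)$, $\Box=\pa_t^2-\Delta$, $r=|x|$ and $\Omega=x^1\pa_2-x^2\pa_1$. We often use the fact that a solution of \eqref{ea1} whose data are supported in $\{r\le R\}$ vanishes for $r\ge t+R$ (see \cite{J}, \cite[Chapter I]{So}).

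\section{Approximate solutions}

\subsection{Preliminaries}
In Sections 2--4 we assume \eqref{ea4} and \eqref{ea5}. Let $\theta$ be the polar angle measured from $\omega_0$. Write $\kappa(\theta)=\kappa_k(\omega)$ and $\bar\kappa=\max\kappa$. Fix $\theta_0,\kappa_0>0$ so that
\[
 \kappa(\theta)\ge\kappa_0,\quad \mu(\phi,\omega)>0\qquad\mbox{for }|\theta|\le2\theta_0,\ 0<\phi\le\phi_*.
\]
Fix also a smooth function $0\le\chi(\theta)\le1$, supported in $|\theta|\le2\theta_0$ and equal to $1$ for $|\theta|\le\theta_0$.

For a small $\eps>0$ and a large $R\le\eps^{-1/2}$, we set
\[
 y=t+R-r,\qquad \nu=\eps r^{-1/2},\qquad s=\int_{R/2}^r\nu(r')^k\,dr'.
\]
Derivatives of the functions called $V$ and $W$ are taken in the coordinates $(y,r,\theta)$. In these coordinates $\pa_r=\nu^k\pa_s$, while $\pa_t$ becomes $\pa_y$ and $\nabla$ becomes $\omega(\pa_r-\pa_y)+\omega^\perp r^{-1}\pa_\theta$. The operator $P_\phi=\Box+h^{\alpha\beta}(\phi)\pa_\alpha\pa_\beta$ therefore satisfies
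\begin{equation}\label{eb1}
 \nu^{-1}P_\phi(\nu W)=\mu(\phi,\omega)W_{yy}+2W_{yr}-W_{rr}
 -r^{-2}\Bigl(W_{\theta\theta}+\frac W4\Bigr)+\phi^k\mathcal R_\phi W.
\end{equation}
Here $\mathcal R_\phi$ is a linear combination, with coefficients smooth in $(\phi,\theta)$, of the operators
\[
 r^{-i}\pa_y^a\pa_r^b(r^{-1}\pa_\theta)^c,\qquad i+a+b+c=2,\quad a\le1.
\]
The terms of \eqref{eb1} of second order in $(\pa_r,r^{-1}\pa_\theta)$ have the coefficient matrix $-\mathbf A(\phi,\theta)$, where $\mathbf A$ is the matrix $(\delta^{ab}-h^{ab}(\phi))$ in the basis $\omega,\omega^\perp$.

\subsection{The profile}
We need solutions $U(\tau,y)$ of
\begin{equation}\label{eb2}
 U_{\tau y}+U^kU_{yy}=0,\qquad U=0\ \mbox{ for }y\le0.
\end{equation}
Let $A(\rho)$ be smooth and nondecreasing, with $A=0$ for $\rho\le0$ and $A=1$ for $\rho\ge1$. Suppose that $J(\tau,\rho)>0$ solves
\begin{equation}\label{eb3}
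 J_\tau=kAJU^{k-1},\quad J|_{\tau=0}=1,\qquad\mbox{where }U=\int_0^\rho AJ\,d\rho'.
\end{equation}
Put $y=\int_0^\rho J\,d\rho'$. Then $\pa_\tau y=U^k$ at fixed $\rho$, and $U_y=A(\rho)$. Hence $U$, as a function of $(\tau,y)$, is a nonnegative solution of \eqref{eb2}.

\begin{lemma}\label{lb1}
Let $k=2$. For some $\tau_1>0$, \eqref{eb2} has a smooth solution on $[0,\tau_1]\times\R$ such that $U=y-d(\tau)$ for $y\ge2$, with $0\le d\le2$.
\end{lemma}

\begin{proof}
We solve \eqref{eb3} as an ordinary differential equation in $C([-1,2])$, on an interval so short that $1\le J\le2$. The formula $J=\exp(2A\int_0^\tau U\,d\tau')$ shows inductively that $J$ is smooth. For $1\le\rho\le2$ we have $U=y-d(\tau)$, where $d=\int_0^1(1-A)J\,d\rho$. Every function of this form solves the differential equation in \eqref{eb2}, so the same formula extends $U$ to larger $y$.
\end{proof}

\begin{lemma}\label{lb2}
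Let $k=1$ and $0<\rho_0<1/8$. Then \eqref{eb2} has a smooth solution $U\ge0$ on $[0,\infty)\times\R$ with the following properties for $y\ge0$.

{\rm (a)} $|\pa_{\tau,y}^\alpha U|\le C_\alpha(2+\tau+y)^{p_\alpha}$, where $p_\alpha$ is independent of $\rho_0$.

{\rm (b)} $0\le U_y\le\min\{1,\tau^{-1}\log(1+2\tau y)\}$. Moreover, $\sup_y y|U_{yy}|$ is bounded and tends to $0$ as $\tau\to\infty$.

{\rm (c)} There is a function $d(\tau)$, with $|d^{(j)}(\tau)|\le C_je^{\rho_0\tau}$ for $\tau\ge1$, such that
\[
 U=d'(\tau)+\frac{y-d(\tau)}{\tau}\Bigl(\log\bigl(\tau(y-d(\tau))\bigr)-1\Bigr)
\]
whenever $\tau$ is large and $2\rho_0\le\tau^{-1}\log y\le1/4$.
\end{lemma}

\begin{proof}
Choose $A$ strictly increasing on $[0,1]$, with $A'\le2$ and $A(\rho)=\rho$ on $[\rho_0,1/2]$. Here $J=e^{\tau A}$. Since $A(\rho-\sigma)\ge A(\rho)-2\sigma$, we have
\[
 y\ge\int_0^{A(\rho)/2}e^{\tau(A(\rho)-2\sigma)}d\sigma=\frac{J-1}{2\tau}.
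\]
Thus $1\le J\le1+2\tau y$, which gives the bound for $U_y=A$. It also gives (a), because $\rho\le y$ and the derivatives $\pa_y$, $\pa_\tau$ become $J^{-1}\pa_\rho$, $\pa_\tau-UJ^{-1}\pa_\rho$ in the coordinates $(\tau,\rho)$. Next,
\[
 yU_{yy}=A'(\rho)\int_0^\rho e^{-\tau(A(\rho)-A(\rho'))}d\rho'.
\]
This vanishes for $\rho\ge1$. For $\rho\le1$ it is at most $2$, and it tends to zero uniformly by the strict monotonicity of $A$.

Finally, for $\rho_0\le\rho\le1/2$ we have
\[
 y=d(\tau)+\frac{e^{\tau\rho}}{\tau},\qquad
 d(\tau)=\int_0^{\rho_0}e^{\tau A}d\rho'-\frac{e^{\tau\rho_0}}{\tau}.
\]
For large $\tau$ these values of $y$ cover $[e^{2\rho_0\tau},e^{\tau/4}]$. Differentiating in $\tau$ at fixed $\rho$ gives $U$, and (c) follows.
\end{proof}

We now define
\[
 V(s,y,\theta)=\chi(\theta)\,U\bigl(\tfrac12\kappa(\theta)\chi(\theta)^ks,\,y\bigr).
\]
This function solves \eqref{ea6}, and $\kappa V^k\ge0$ everywhere.

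\subsection{Choice of the parameters}
The region near the front will be essentially $\{y\le y_1,\ s\le s_1\}$. Behind the front we work for $y_1\le y\le y_2$ in the variables $z=(z^1,z^2)=(s/L,\theta)$, on the rectangles
\[
 B_y=\{\zeta(y)+\mathcal N(y)\le z^1\le\zeta_+-\mathcal N(y),\ |z^2|\le\theta_0-\mathcal N(y)\},
 \qquad \mathcal N(y)=\int_{y_1}^yn(y')\,dy'.
\]
The parameters are as follows.

\medskip
$\bullet$ Case $k=1$. Fix $0<\delta<1/4$. Put $K=8/\kappa_0$, and use Lemma \ref{lb2} with $\rho_0=\delta/(13K\bar\kappa)$. Set
\begin{gather*}
 L=\log(1/\eps),\quad s_1=14KL,\quad y_1=\eps^{-\delta},\quad y_2=C_1L\eps^{-2},\quad \zeta_+=13K,\\
 \zeta(y)=K\beta(1+\beta)\ \mbox{ with }\beta=L^{-1}\log y,\qquad n(y)=(Lyy_2)^{-1/2}.
\end{gather*}
The large constant $C_1$ is fixed in the proof of Lemma \ref{lb3}.

\medskip
$\bullet$ Case $k=2$. Let $\nu_\infty$ be the value of $\nu$ at $s=s_1/2$, and set
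\begin{gather*}
 L=1,\quad s_1=\tau_1/\bar\kappa,\quad y_1=\max\{8,32/(\kappa_0s_1)\},\quad y_2=6\phi_*/\nu_\infty,\\
 \zeta_+=\frac{3s_1}4,\qquad \zeta(y)=\frac{s_1}2-\frac8{\kappa_0y},\qquad n(y)=\eps^3y^{-3/2}.
\end{gather*}

\medskip
From now on $c$, $C$ denote positive constants independent of $\eps$ and $R$. The letter $p$ denotes constants which are, in addition, independent of $\delta$. The symbol $o(\cdot)$ refers to $\eps\to0$ and is uniform in all variables. We also put
\[
 \ell=\nu^k/L,\qquad m(y)=L^{-1}y^{-k},\qquad q=r^{-1}(\nu y)^{-k/2}.
\]

\begin{lemma}\label{lb3}
The following hold for small $\eps$, $y_1\le y\le y_2$ and $z\in B_y$.

{\rm (i)} The rectangles $B_y$ decrease with $y$, and their side lengths lie between $c$ and $C$. We have $cs_1\le s\le\frac{13}{14}s_1$ and $\mathcal N(y_2)=o(1)$.

{\rm (ii)} $V/y\ge c$, $V_y\ge c$, and $\|V/y\|_{C^6(B_y)}+\|V_y\|_{C^6(B_y)}\le C$. On the side $z^1=\zeta+\mathcal N$ of $B_y$,
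\begin{equation}\label{eb4}
 \zeta'(y)\ge(1+c)\frac{2}{\kappa LV^k}.
\end{equation}

{\rm (iii)} $\int_{y_1}^{y_2}(m+\sup_{B_y}\nu)\,dy\le C$, and $\nu V>2\phi_*$ at some point of $B_{y_2}$.

{\rm (iv)} $r\ell\le C$, $\nu y\le C$, and for each fixed $j\ge0$,
\[
 (r\ell)^{-j}\bigl(q+q^2y+r^{-1}+m\nu y\bigr)=o(n(y)).
\]
\end{lemma}

\begin{proof}
Let $k=1$. Then $\delta\le\beta\le3$, $K\delta\le\zeta\le12K$ and $\mathcal N\le2L^{-1/2}$, which gives (i). With $\tau=\kappa s/2$ we have
\[
 \frac{\log y}{\tau}=\frac{2\beta}{\kappa z^1}\in[2\rho_0,1/4].
\]
So Lemma \ref{lb2}(c) applies, and $|d^{(j)}(\tau)|/y\le Cy^{-1/2}\le C\eps^{\delta/2}$. It follows that both $V/y$ and $V_y$ equal $2\beta/(\kappa z^1)+o(1)$ in $C^6(B_y)$. On the side $z^1=\zeta+\mathcal N$ this yields
\[
 \frac2{\kappa LV}=\frac{K(1+\beta)+o(1)}{Ly},\qquad\mbox{whereas}\quad
 \zeta'=\frac{K(1+2\beta)}{Ly}.
\]
Hence (ii) holds. The quantities $r$ and $\nu$ are comparable to $L^2\eps^{-2}$ and $\eps^2/L$, respectively. This gives (iii) if $C_1$ is large enough. It also shows that $r\ell$ is comparable to $1$, and that each of $q$, $q^2y$, $r^{-1}$, $m\nu y$ is at most $CL^{-1}(yy_2)^{-1/2}$. Thus (iv) holds.

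Let $k=2$. Then $s_1/4\le\zeta\le s_1/2$ and $\mathcal N\le\eps^3$. By Lemma \ref{lb1}, $V=y-d(\kappa s/2)\ge3y/4$. These facts give (i) and (ii). Next,
\[
 \nu=\nu_\infty\exp\Bigl(\frac{s_1/2-s}{2\eps^2}\Bigr).
\]
Hence $\nu\le e^{-c/\eps^2}$ on all the rectangles, and $\nu\le C\nu_\infty$ when $y\ge\eps^{-2}$. This proves the integral bound in (iii) and the bound $\nu y\le C$. On the side $z^1=\zeta+\mathcal N$ of $B_{y_2}$ we have $\nu\ge\nu_\infty/2$, so $\nu V\ge\frac94\phi_*$ there. Finally $r\ell=\eps^2$, and each of the four terms in (iv) is at most
\[
 C\eps^{-4}\nu/y\le C\eps^{-4}e^{-c/\eps^2}y^{-3/2}.\qedhere
\]
\end{proof}

The losses near the front will be measured by
\[
 \Gamma(s)=\sup_{\theta,\ 0\le y\le y_1+2}|V|^{k-1}\bigl(|V_y|+y|V_{yy}|\bigr),\qquad
 \Lambda=(2+y_1+s_1)\exp\int_0^{s_1}\Gamma(s)\,ds.
\]
If $k=2$, then $\Lambda$ is a constant. If $k=1$, Lemma \ref{lb2}(b) gives $|V_y|\le\min\{1,p\delta L/s\}$ for $s\le s_1$ and $y\le y_1+2$. The same lemma shows that $y|V_{yy}|$ is bounded and tends to zero uniformly as $s\to\infty$; to see this, distinguish the cases $\chi\le s^{-1/2}$ and $\chi>s^{-1/2}$. Integrating in $s$, we obtain for small $\eps$
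\begin{equation}\label{eb5}
 \Lambda\le\eps^{-p\delta\log(1/\delta)}\qquad(k=1).
\end{equation}

Set $N=22$ and
\[
 f_\eps=\nu\chi(\theta)U(0,R-r),\qquad g_\eps=\nu\chi(\theta)U_y(0,R-r).
\]
We consider data $(f,g)$ supported in $\{r\le R\}$ which satisfy
\begin{equation}\label{eb6}
 \sum_{|\alpha|+b\le N+1}\bigl(|\nabla^\alpha\Omega^b(f-f_\eps)|+|\nabla^\alpha\Omega^b(g-g_\eps)|\bigr)
 \le\eps R^{-3/2}\quad\mbox{for }r\ge R-y_1-2.
\end{equation}
Nothing is assumed about the data for $r<R-y_1-2$.

\begin{proposition}\label{pb1}
There are constants $C_*$ and $p_*\ge2$, the latter independent of $\delta$, with the following property. If $\eps$ is small,
\begin{equation}\label{eb7}
 C_*\Lambda^{p_*}\le R\le\eps^{-1/2},
\end{equation}
and \eqref{eb6} holds, then \eqref{ea1}, \eqref{ea2} has no solution with $\phi\le\phi_*$ on $[0,T_*]\times\R^2$. Here $T_*=C\eps^{-2}L^2$ if $k=1$, and $T_*=\exp(C\eps^{-2})$ if $k=2$.
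\end{proposition}

In Sections 3 and 4 we suppose that such a solution exists, write it as $\phi=\nu W$, and derive a contradiction. All the points that we use satisfy $s\le s_1$ and $y\le y_2$, and hence $t\le T_*$.

\section{Estimates near the front}

\subsection{Energy estimate}
In this section, $X\lesssim Y$ means $X\le C\Lambda^pY$. By increasing $C_*$ and $p_*$ in \eqref{eb7}, we can make any quantity which is $\lesssim R^{-1/2}$ smaller than a prescribed negative power of $\Lambda$ times a prescribed constant. By Lemmas \ref{lb1} and \ref{lb2}(a), the derivatives of $V$ in $(s,y,\theta)$ of any fixed order are $\lesssim1$ for $s\le s_1$, $y\le y_1+2$.

Let $\bar\nu(t)$ and $\bar s(t)$ be the values of $\nu$ and $s$ at $r=R+t$, so that $d\bar s=\bar\nu^kdt$. Define $T$ by $\bar s(T)=s_1$, and put
\[
 S=\{0\le t\le T,\ 0\le y\le y_1+2-\bar s(t)/s_1\}.
\]
We denote its section at time $t$ by $S_t$. On $S_t$ we have $\bar\nu\le\nu\le2\bar\nu$ and $|s-\bar s|\lesssim R^{-1}$.

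\begin{lemma}\label{lc1}
We have $|\pa_{y,r,\theta}^\alpha(W-V)|\lesssim R^{-1}$ in $S$ for $|\alpha|\le N-1$.
\end{lemma}

\begin{proof}
Put $\phi_{\rm a}=\nu V$ and $v=\phi-\phi_{\rm a}$. Suppressing the indices of $h^{\alpha\beta}$, we have
\begin{equation}\label{ec1}
 P_\phi v=-P_{\phi_{\rm a}}\phi_{\rm a}-\bigl(h(\phi)-h(\phi_{\rm a})\bigr)\pa^2\phi_{\rm a}.
\end{equation}
Let $Z$ stand for $\pa$ or $\Omega$, and define
\[
 E_{a,b}(t)=\eps^{-1}\sum_{|\alpha|=a}\|\pa\pa^\alpha\Omega^bv(t)\|_{L^2(S_t)},\qquad
 E=\sum_{a+b\le N}E_{a,b}.
\]
All derivatives of $v$ vanish for $y\le0$. The one-dimensional Hardy inequality and the Sobolev inequality in $\theta$ therefore give
\begin{equation}\label{ec2}
 \|y^{-1}Z^\alpha v\|_{L^2(S_t)}\le p\|\pa Z^\alpha v\|_{L^2(S_t)},\qquad
 |Z^\alpha v|\lesssim\nu E\quad(|\alpha|\le N-1).
\end{equation}
Hence it suffices to prove $E\lesssim R^{-1}$.

In \eqref{eb1} with $W=V$ and $\phi=\phi_{\rm a}$, the terms $\kappa\phi_{\rm a}^kV_{yy}$ and $2V_{yr}$ cancel by \eqref{ea6}. What remains satisfies
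\[
 |Z^\alpha P_{\phi_{\rm a}}\phi_{\rm a}|\lesssim\nu\bigl(\nu^{k+1}+\nu^kr^{-1}+r^{-2}\bigr).
\]
Since $\int_0^T\bar\nu^kdt\le s_1$ and $\nu\le\eps\le R^{-2}$, we get
\begin{equation}\label{ec3}
 \eps^{-1}\int_0^T\|Z^\alpha P_{\phi_{\rm a}}\phi_{\rm a}\|_{L^2(S_t)}dt\lesssim R^{-1}
 \qquad(|\alpha|\le N).
\end{equation}
On $S_0$ we have $s\le C\eps R^{1/2}\le CR^{-1}$. Using \eqref{eb6}, and \eqref{ec1} for the higher time derivatives, we obtain $E(0)\lesssim R^{-1}$.

We now argue by continuity, assuming $E\le R^{-1/2}$ on a time interval starting at $0$. Then $|\phi|\lesssim\nu$ is small. The boundary $y=y_1+2-\bar s/s_1$ has the conormal $(1+\lambda,-\omega)$, where $\lambda=\bar\nu^k/s_1$. The symbol of $P_\phi$ at this covector is at least $\lambda+\mu(\phi,\omega)$. Since $\kappa\phi_{\rm a}^k\ge0$, \eqref{ec2} gives
\[
 \mu(\phi,\omega)\ge-C\Lambda^p\bar\nu^kR^{-1/2}\ge-\lambda.
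\]
So the energy flux through this boundary has the favorable sign. For $w=Z^\alpha v$, the usual energy inequality reads
\[
 \|\pa w(t)\|\le p\|\pa w(0)\|+p\int_0^t\bigl(\|P_\phi w\|+\|\pa h(\phi)\|_{L^\infty}\|\pa w\|\bigr)dt',
\]
with norms taken over the sections of $S$. Derivatives which fall on $\nu$, $s$ or $\theta$ gain a factor $\nu^k+r^{-1}$. Therefore
\begin{equation}\label{ec4}
 |\pa h(\phi)|+|\pa h(\phi_{\rm a})|+y|h'(\phi_{\rm a})\pa^2\phi_{\rm a}|
 \le\bar\nu^k\bigl(p\Gamma(\bar s)+s_1^{-1}\bigr).
\end{equation}

We apply $\pa^\alpha\Omega^b$, $|\alpha|=a$, to \eqref{ec1}. Write $(a',b')\prec(a,b)$ if $a'+b'<a+b$, or if $a'+b'=a+b$ and $b'<b$. Apart from \eqref{ec3}, the terms of $P_\phi\pa^\alpha\Omega^bv$ are of three kinds.

\smallskip
$\bullet$ The terms $\pa h(\phi_{\rm a})\,\pa^2\pa^{\alpha'}\Omega^bv$ with $|\alpha'|=a-1$, and $h'(\phi_{\rm a})\pa^2\phi_{\rm a}\,\pa^\alpha\Omega^bv$. By \eqref{ec2} and \eqref{ec4}, their $L^2$ norms are at most $p\eps\bar\nu^k(\Gamma+s_1^{-1})E_{a,b}$.

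$\bullet$ The other terms which are linear in $v$. They have coefficients $\lesssim\bar\nu^k$, and they involve only the quantities $E_{a',b'}$ with $(a',b')\prec(a,b)$. In particular, commuting one $\Omega$ with $h(\phi_{\rm a})\pa^2$ leads to $E_{a+1,b-1}$.

$\bullet$ The terms which are at least quadratic in $v$. In each of them, at most one factor $v$ carries more than $N-1$ derivatives, and that factor carries at most $N+1$. Since $h=O(|\phi|^k)$, \eqref{ec2} shows that their $L^2$ norms are $\lesssim\eps\bar\nu^kE^2\le\eps\bar\nu^kR^{-1}$.

\smallskip
Consequently,
\[
 E_{a,b}(t)\le C\Lambda^pR^{-1}+\int_0^t\Bigl\{p\bigl(\Gamma(\bar s)+s_1^{-1}\bigr)E_{a,b}
 +C\Lambda^p\!\!\sum_{(a',b')\prec(a,b)}\!\!E_{a',b'}\Bigr\}\,\bar\nu^kdt'.
\]
The Gronwall factor is at most $C\Lambda^p$ by the definition of $\Lambda$. Induction along $\prec$ gives $E\lesssim R^{-1}$. By \eqref{eb7} this improves the assumption $E\le R^{-1/2}$, so the estimate holds on $[0,T]$.
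\end{proof}

\subsection{Derivatives in the slow variable}
Lemma \ref{lc1} controls $\pa_r$. In the next section we need the much larger derivative $\pa_s=\nu^{-k}\pa_r$.

\begin{lemma}\label{lc2}
On $y=y_1$ we have
\[
 \|W-V\|_{C^5(B_{y_1})}+\|W_y-V_y\|_{C^5(B_{y_1})}\lesssim R^{-1/2},
\]
where the derivatives are taken in $z$.
\end{lemma}

\begin{proof}
Let $S'$ be the part of $S$ where $y\le y_1$ and $s\ge cs_1$, with $c$ as in Lemma \ref{lb3}(i). It contains $\{y_1\}\times B_{y_1}$. In $S'$ we have $r\nu\ge c$ if $k=1$. If $k=2$, we have $r\nu^2=\eps^2$ and $r\ge e^{c/\eps^2}$. In both cases the functions $\nu$, $r^{-1}$ and $\nu^{-k}r^{-2}$ are bounded in $S'$, together with their $s$-derivatives of any fixed order.

Let $\pa'=(\pa_y,\pa_r,\pa_\theta)$. By \eqref{eb1},
\[
 (2\pa_y-\pa_r)\pa_r\pa'^\alpha W=\nu^kF_\alpha.
\]
Here $F_\alpha$ is a polynomial in the three functions above and in the derivatives $\pa'^{\alpha'}W$ with $|\alpha'|\le|\alpha|+2$. Its coefficients are smooth functions of $(\nu W,\theta)$. Integrating from $y=0$ along an incoming ray, we get
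\[
 \pa_s\pa'^\alpha W(y,r,\theta)=\frac12\int_0^y\Bigl(\frac r{r'}\Bigr)^{k/2}F_\alpha(y',r',\theta)\,dy',
 \qquad r'=r+\frac{y-y'}2.
\]
The ray stays in $S'$. The $s$-derivatives of $(r/r')^{k/2}$ are $\lesssim1$, and
\[
 \pa_s\bigl[F(y',r',\theta)\bigr]=(r/r')^{k/2}(\pa_sF)(y',r',\theta).
\]
Starting from Lemma \ref{lc1}, induction on $j$ now gives
\[
 |\pa_s^j\pa'^\alpha W|\lesssim1\quad\mbox{in }S',\qquad 2j+|\alpha|\le N-1.
\]
Since $N=22$ and $L\lesssim1$, the $C^{10}(B_{y_1})$ norms of $W-V$ and $W_y-V_y$ are $\lesssim1$. Their sup norms are $\lesssim R^{-1}$ by Lemma \ref{lc1}. The lemma follows by interpolation.
\end{proof}

\section{Estimates behind the front}

\subsection{Preliminaries}
We now regard $y\in[y_1,y_2]$ as time. Let $D_i=\pa/\pa z^i$, so that $\pa_r=\ell D_1$ and $\pa_\theta=D_2$. All Sobolev norms in this section are taken over $B_y$. By Lemma \ref{lb3}(i), the constants in the Sobolev and product inequalities are uniform.

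Put $u=W-V$, and suppose that on some interval starting at $y_1$
\begin{equation}\label{ed1}
 \|u/y\|_{H^4}+\|u_y\|_{H^4}\le\eta.
\end{equation}
The constant $\eta>0$ is chosen so small that, by Lemma \ref{lb3}(ii), $W\ge V/2$ and $W_y\ge c$, and that \eqref{eb4} gives
\begin{equation}\label{ed2}
 \zeta'(y)\ge\frac2{\kappa LW^k}\qquad\mbox{on the side }z^1=\zeta+\mathcal N.
\end{equation}
By Lemma \ref{lc2}, \eqref{ed1} holds strictly at $y=y_1$ if $C_*$ and $p_*$ are large.

Now $0<\phi\le\phi_*$ on $B_y$. Hence $\mu>0$, and $\kappa\phi^k/\mu-1$ is $\phi$ times a smooth function of $(\phi,\theta)$. Dividing \eqref{eb1} by $\mu$, we find
\begin{equation}\label{ed3}
 \mathcal LW:=W_{yy}+2b^iD_iW_y-a^{ij}D_iD_jW=\gamma_0W_y+\gamma^jD_jW+\gamma_*W,
\end{equation}
where
\[
 b^1=\frac1{\kappa LW^k}+\tilde b^1,\qquad b^2=\tilde b^2,\qquad
 a=\frac1{\mu r^2}\begin{pmatrix}r\ell&0\\0&1\end{pmatrix}\mathbf A(\phi,\theta)\begin{pmatrix}r\ell&0\\0&1\end{pmatrix}.
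\]
The coefficients $\tilde b^i$ and $\gamma_0$ are combinations of $r^{-1}$ and $m\nu y$, and $a^{ij}$, $\gamma^j$, $\gamma_*$ are multiples of $q^2$. In each case the remaining factors are smooth functions of $(\theta,W/y,\phi,r\ell)$, and these variables range over a fixed compact set.

We have $D_1r=r/(r\ell)$ and $D_1(r\ell)=1-k/2$. So each $D_1$ falling on a power of $r$ costs at most a factor $C(r\ell)^{-1}$. Lemma \ref{lb3}(iv) and \eqref{ed1} then give
\begin{equation}\label{ed4}
 \|\tilde b\|_{H^4}+\|\gamma_0\|_{H^4}+y\|(a,\gamma^j,\gamma_*)\|_{H^4}=o(n),\qquad
 \|b\|_{H^4}\le Cm+o(n).
\end{equation}
By \eqref{ea5}, $a(\xi,\xi)\ge cq^2(r\ell)^2|\xi|^2$. Thus we also have the pointwise bounds
\begin{equation}\label{ed5}
 |a|^{1/2}=o(n),\qquad \bigl(|Da|+|\gamma^j|\bigr)|\xi|\le o(n)\,a(\xi,\xi)^{1/2}.
\end{equation}
Finally, $\mu_\phi/\mu=k/\phi+O(1)$ is bounded below. So $\pa_\phi(\mu^{-1}\mathbf A)\le C\mu^{-1}\mathbf A$ in the sense of quadratic forms. Since $0<\phi_y=\nu W_y\le C\nu$, we conclude that
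\begin{equation}\label{ed6}
 \pa_ya\le C\nu a.
\end{equation}

\subsection{Proof of Proposition \ref{pb1}}
For a function $w$, put $e[w]=w_y^2+a^{ij}D_iwD_jw$. Then
\begin{align*}
 \pa_ye[w]+D_i\bigl(2b^iw_y^2-2a^{ij}w_yD_jw\bigr)
 ={}&2w_y\mathcal Lw+2(D_ib^i)w_y^2\\
 &+(\pa_ya^{ij})D_iwD_jw-2(D_ia^{ij})w_yD_jw.
\end{align*}
We integrate this identity over $B_y$. A side with outer normal $\mathbf n$, moving inward with speed $\lambda$, contributes to $\frac d{dy}\int e[w]$ the integral of
\[
 -\lambda e[w]-2(b\cdot\mathbf n)w_y^2+2a(\mathbf n,Dw)w_y.
\]
This is nonpositive if $\lambda\ge\max\{0,-2b\cdot\mathbf n\}+a(\mathbf n,\mathbf n)^{1/2}$. On the side $z^1=\zeta+\mathcal N$ we have $\lambda=\zeta'+n$, and on the other sides $\lambda=n$. So the condition holds on all four sides by \eqref{ed2}, \eqref{ed4} and \eqref{ed5}. Using also \eqref{ed6}, we obtain
\begin{equation}\label{ed7}
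 \frac d{dy}\int_{B_y}e[w]\,dz\le C\bigl(m+n+\sup_{B_y}\nu\bigr)\int_{B_y}e[w]\,dz
 +2\|w_y\|_{L^2}\|\mathcal Lw\|_{L^2}.
\end{equation}

Define
\[
 \mathcal E(y)^2=\sum_{|\alpha|\le4}\int_{B_y}e[D^\alpha u]\,dz,\qquad
 X(y)=\sup_{y_1\le y'\le y}\Bigl(\mathcal E(y')+\|u(y')/y'\|_{H^4}\Bigr).
\]
Since the rectangles decrease, integration of $u_y$ gives
\begin{equation}\label{ed8}
 \|u(y)/y\|_{H^4}\le X(y_1)+\sup_{y'\le y}\mathcal E(y').
\end{equation}
By \eqref{ea6}, $V_{yy}+2(\kappa LV^k)^{-1}D_1V_y=0$. Subtracting this from \eqref{ed3}, we get
\begin{align*}
 \mathcal Lu={}&-\frac2{\kappa L}\bigl(W^{-k}-V^{-k}\bigr)D_1V_y-2\tilde b^iD_iV_y+a^{ij}D_iD_jV\\
 &+\gamma_0W_y+\gamma^jD_jW+\gamma_*W.
\end{align*}
The first term on the right is $m$ times $u/y$ times a function bounded in $H^4$. So its $H^4$ norm is at most $CmX$. For $|\alpha|\le4$, the $D^\alpha$ derivative of the other terms is $o(n)$ in $L^2$ by \eqref{ed4}, \eqref{ed1} and Lemma \ref{lb3}(ii), with one exception. The exception is $\gamma^jD_jD^\alpha u$, which is $o(n)\mathcal E$ by \eqref{ed5}.

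It remains to bound the commutators. By \eqref{ed4},
\[
 \|[D^\alpha,b^i]D_iu_y\|_{L^2}\le C\|b\|_{H^4}\|u_y\|_{H^4}\le C(m+n)\mathcal E.
\]
In $[D^\alpha,a^{ij}]D_iD_ju$, the terms with one derivative on $a$ are $o(n)\mathcal E$ by \eqref{ed5}. Those with at least two derivatives on $a$ are bounded by $C\|a\|_{H^4}\|u\|_{H^4}=o(n)$. Altogether,
\[
 \|\mathcal LD^\alpha u\|_{L^2}\le C(m+n)X+n.
\]
We insert this in \eqref{ed7} and use \eqref{ed8}. Gronwall's inequality, Lemma \ref{lb3}(i), (iii) and Lemma \ref{lc2} then give
\[
 X(y)\le C\bigl(X(y_1)+\mathcal N(y_2)\bigr)\le C\Lambda^pR^{-1/2}+o(1).
\]
The right-hand side is less than $\eta/2$ if $C_*$, $p_*$ are large and $\eps$ is small. By continuity, \eqref{ed1} holds up to $y=y_2$.

In particular $\phi\ge\nu V/2$ on $B_{y_2}$. By Lemma \ref{lb3}(iii), $\phi>\phi_*$ at some point. This contradiction proves Proposition \ref{pb1}. \hfill$\Box$

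\section{Failure of global existence}

\begin{proof}[Proof of Theorem \ref{ta2}]
Let $\sigma$ be a fixed smooth function with $\sigma=1$ on $(-\infty,2]$ and $\sigma=0$ on $[3,\infty)$. Define
\[
 (f^\sharp,g^\sharp)(x)=\sigma(R-R|x|-y_1)\bigl(f_\eps(Rx),\,Rg_\eps(Rx)\bigr).
\]
This pair belongs to $\mathcal D$ and is supported in $1-(y_1+3)/R\le|x|\le1$. Its $C^j$ norm is at most $C_j\eps y_1R^{j+1}$.

The equation \eqref{ea1} is invariant under $\phi(t,x)\mapsto\phi(Rt,Rx)$. Therefore Proposition \ref{pb1} applies, after rescaling, to any element of $\mathcal D$ which agrees with $(f^\sharp,g^\sharp)$ for $|x|\ge1-(y_1+2)/R$. Because of the room left in \eqref{eb6}, it also applies to a neighborhood of that element.

Given $j$, we can satisfy \eqref{eb7} while making both $(y_1+3)/R$ and the $C^j$ norm of $(f^\sharp,g^\sharp)$ arbitrarily small. Indeed, if $k=2$, then $\Lambda$ and $y_1$ are constants, and we take first $R$ large and then $\eps$ small. If $k=1$, we take $R=\eps^{-1/(j+3)}$. We then fix $\delta$ so small that $\Lambda^{p_*}\le R^{1/2}$, which is possible by \eqref{eb5}, and let $\eps\to0$.

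Let $\mathcal O$ be the interior of the set of data in $\mathcal D$ which have no global solution with $\phi\le\phi_*$. If $(f,g)$ is supported in the open unit disc, the above remarks show that $(f,g)+(f^\sharp,g^\sharp)\in\mathcal O$ for pairs $(f^\sharp,g^\sharp)$ arbitrarily close to $0$ in $\mathcal D$. Such $(f,g)$ are dense in $\mathcal D$, as one sees by dilation. Hence $\mathcal O$ is dense.

If $k=2$ and $R$ is fixed, then $(f^\sharp,g^\sharp)$ is $\eps$ times a fixed pair. So the last assertion of the theorem follows from the value of $T_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ta1}]
As noted in the introduction, (ii) implies (i) by \cite{Y}. Suppose that (ii) fails, and let $\mathcal O$ be the set of Theorem \ref{ta2} for some admissible $\phi_*$. By Baire's theorem there is $(f,g)\in\mathcal D$ such that $j^{-1}(f,g)\in\mathcal O$ for every positive integer $j$. For $\eps=1/j$, any global solution with data $(\eps f,\eps g)$ has $L^\infty$ norm greater than $\phi_*$. Thus (i) fails.
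\end{proof}

\section{Breakdown for the model equation}

\subsection{Preliminaries}
In this section $h(\phi)=\phi$, and we write \eqref{ea3} as
\begin{equation}\label{ef1}
 \Box\phi=|\nabla\phi|^2-\tfrac12\Delta(\phi^2).
\end{equation}
Let $T_0$ be larger than the radius of the support of the data. Put $\tau=t+T_0$ and $d=\tau-r$. For $0<\eta\le1/4$ and $\gamma=3/2-\eta$, define
\[
 \psi(t,x)=\frac1{2\pi}\int_{S^1}(\tau-x\cdot\omega)^{-\gamma}d\omega\qquad(r<\tau).
\]
This is a positive solution of $\Box\psi=0$.

\begin{lemma}\label{lf1}
We have
\[
 \psi\le\tau^{-1/2}d^{\,\eta-1},\qquad |\psi_t|\le\frac{2\psi}d,\qquad |\nabla\psi|\le(1-\eta)\frac\psi d.
\]
Moreover, for every $\varphi\in C_0^\infty(\{r<\tau\})$,
\begin{equation}\label{ef2}
 \int\psi\Bigl(|\nabla\varphi|^2-\frac12\Delta(\varphi^2)\Bigr)dx\ge\frac\eta4\int\frac{\psi\varphi^2}{d^2}dx.
\end{equation}
\end{lemma}

\begin{proof}
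The bound for $\psi_t$ is clear from the definition. Expanding in powers of $\varrho=r^2/\tau^2$ and applying Euler's transformation of the hypergeometric series, we get
\[
 \tau^\gamma\psi={}_2F_1\Bigl(\frac\gamma2,\frac{\gamma+1}2;1;\varrho\Bigr)
 =(1-\varrho)^{\eta-1}\,{}_2F_1\Bigl(1-\frac\gamma2,\frac{1-\gamma}2;1;\varrho\Bigr).
\]
The first series has positive coefficients, so $\psi_r\ge0$. In the second series all the coefficients after the first are negative, so its sum is decreasing and lies in $(0,1]$. This gives the bound for $\psi$, and also
\[
 \frac{\psi_r}\psi\le(1-\eta)\frac{2r}{\tau^2-r^2}\le\frac{1-\eta}d.
\]
With $w=\psi^{1/2}\varphi$, integration by parts shows that the left-hand side of \eqref{ef2} equals
\[
 \int\Bigl(|\nabla w|^2-\frac{|\nabla\psi|^2}{4\psi^2}w^2\Bigr)dx.
\]
Hardy's inequality on a disc states that $\int|\nabla w|^2dx\ge\frac14\int w^2d^{-2}dx$. Since $1-(1-\eta)^2\ge\eta$, we obtain \eqref{ef2}.
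\end{proof}

\begin{lemma}\label{lf2}
If \eqref{ef1}, \eqref{ea2} has a solution on $[0,T]\times\R^2$ with $T\ge T_0$, then
\[
 \int\Bigl(g\psi-f\psi_t+\frac4Tf\psi\Bigr)\Big|_{t=0}dx\le C\eta^{-2}T^{\eta-1/2},
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Denote the left-hand side by $M$. Multiply \eqref{ef1} by $\xi\psi$, where $\xi(t)=(1-t/T)^4$, and integrate over $[0,T]\times\R^2$. By \eqref{ef2},
\[
 M+\frac\eta4\iint\frac{\xi\psi\phi^2}{d^2}\,dxdt\le\iint\phi\,(\xi''\psi+2\xi'\psi_t)\,dxdt.
\]
Since $d\le2T$, we have $|\xi''\psi+2\xi'\psi_t|\le CT^{-1}\xi^{1/2}\psi/d$. The Schwarz inequality and Lemma \ref{lf1} now give
\[
 M\le\frac C{\eta T^2}\int_0^T\!\!\int_{r<\tau}\psi\,dxdt\le C\eta^{-2}T^{\eta-1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{ta3}}
Suppose first that $\int g\,dx>0$. On the support of the data, $\psi=T_0^{-\gamma}(1+O(T_0^{-1}))$ and $\psi_t=O(T_0^{-\gamma-1})$. If we fix $T_0$ large, the quantity $M$ of Lemma \ref{lf2} is therefore at least some $c>0$, uniformly in $\eta$ and $T\ge T_0$. Taking $\eta=1/4$ and $T\to\infty$, we see that there is no global solution.

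For the data $(\eps f,\eps g)$ we get $c\eps\le C\eta^{-2}T^{\eta-1/2}$. This is false for $\eta=|\log\eps|^{-1}$ and $T=C'\eps^{-2}|\log\eps|^4$, if $C'$ is large and $\eps$ is small. Thus (iii) is proved.

The same argument can be started at any time. So a global solution must satisfy $\int\phi_t\,dx\le0$ for all $t\ge0$. By \eqref{ef1}, $\frac d{dt}\int\phi_t\,dx=\int|\nabla\phi|^2dx$. Hence every global solution satisfies
\begin{equation}\label{ef3}
 \int_0^\infty\!\!\int|\nabla\phi|^2dxdt\le-\int\phi_t(0,x)\,dx.
\end{equation}
If $\int g\,dx\ge0$, this forces $\phi\equiv0$. Time reversal changes the sign of $g$, and (i) follows.

To prove (ii), let $\phi$ be a global solution with data $(\eps f,\eps g)$, and let $\phi_0$ solve $\Box\phi_0=0$ with data $(f,g)$. We take $T_0=2$, so that $d\ge1$ on the supports. The standard decay estimate is
\[
 |\pa^\alpha\phi_0|\le C_\alpha(1+t)^{-1/2}d^{-1/2-|\alpha|}.
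\]
The difference $v=\phi-\eps\phi_0$ has zero data and satisfies
\[
 \pa_t^2v-(1-\phi)\Delta v=-\eps(\eps\phi_0+v)\Delta\phi_0.
\]
Put $E=\|\pa v\|_{H^3}$. Suppose that $E\le\eps^{4/3}$ on a subinterval of $[0,\eps^{-6/5}]$ starting at $0$. The Poincar\'e and Sobolev inequalities give $|v|\le C(1+t)^{1/2}E$, so $\phi$ is small. Hardy's inequality gives $\|v\Delta\phi_0\|_{H^3}\le C(1+t)^{-1/2}E$. The energy inequality therefore yields
\[
 E(t)\le C\eps^2(1+t)^{1/2}+C\int_0^t\bigl(\eps(1+t')^{-1/2}+E\bigr)E\,dt'.
\]
By Gronwall's inequality, $E\le C\eps^{7/5}$. This improves the assumption, so the bound holds on all of $[0,\eps^{-6/5}]$.

The time average of $\|\nabla\phi_0\|_{L^2}^2$ over $[0,t]$ tends to $\frac12(\|\nabla f\|_{L^2}^2+\|g\|_{L^2}^2)>0$ as $t\to\infty$. Hence the left-hand side of \eqref{ef3} is at least $c\eps^2\eps^{-6/5}=c\eps^{4/5}$. The right-hand side is $O(\eps)$. This is a contradiction for small $\eps$, and the proof is complete. \hfill$\Box$

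\end{document}
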